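\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ba{{\mathbf a}}
\def\sB{{\mathcal B}}
\def\sC{{\mathcal C}}
\def\sR{{\mathcal R}}
\def\sW{{\mathcal W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title[A zero--one law for Weierstrass semigroups]
{A Zero--One Law for Weierstrass Semigroups with Four Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H55, 14M25, 20M14, 11H06}

\begin{document}

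\begin{abstract}
Hurwitz's problem asks which numerical semigroups are Weierstrass semigroups
of points on compact Riemann surfaces. Four is the least number of generators
for which the answer can be negative, as Eisenbud and Schreyer recently
discovered.

We solve the problem asymptotically on every rational hyperplane in the space
of four generators. Fix a linear relation among the generators. If it has two
generators on each side, as $a_1+a_4=a_2+a_3$ does, then almost no semigroup
satisfying it is Weierstrass. For every other relation, almost all are.

The negative half rests on a new numerical obstruction, which is valid for any
number of generators and over any field. It also gives a short proof, without
resolutions or deformations, that $\langle 6,9,13,16\rangle$ is not
Weierstrass.
\end{abstract}
\maketitle

\section*{Introduction}

Positive integers $a_1,\dots,a_n$ with greatest common divisor $1$ generate a
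\emph{numerical semigroup} $S=\langle a_1,\dots,a_n\rangle\subset\NN$. It is
\emph{Weierstrass} if there is a point $p$ on a compact Riemann surface such
that $S$ is the set of pole orders at $p$ of the meromorphic functions having
no other pole. A \emph{relation} among the generators is a vector $u\in\ZZ^n$
with $\sum u_ia_i=0$.

For $n=4$ a nonzero relation is of one of two kinds. We call it \emph{mixed}
if it has two positive and two negative entries. Otherwise it expresses a
multiple of one generator in terms of the others, and we call it \emph{pure}.
Our main result is that this distinction almost always decides whether $S$ is
Weierstrass.

\begin{maintheorem}
Let $u\in\ZZ^4$ be a primitive vector with entries of both signs. Consider the
integer quadruples $1\le a_1,\dots,a_4\le X$ with greatest common divisor $1$
and $\sum u_ia_i=0$. As $X\to\infty$, the proportion of them for which
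$\langle a_1,a_2,a_3,a_4\rangle$ is Weierstrass tends to
$$
0\quad\text{if $u$ is mixed,}\qquad\qquad 1\quad\text{if $u$ is pure.}
$$
\end{maintheorem}

Thus $\langle a,b,c,a+b-c\rangle$ is almost never Weierstrass, whereas
$\langle a,b,c,3a-b-c\rangle$ almost always is. Semigroups of the first form
are called \emph{balanced} \cite{HWSR}. The minimal non-Weierstrass semigroup
$\langle6,9,13,16\rangle$ of \cite{ES} is one of them, so its behavior turns
out to be typical of its family.

The relation need not be fixed. Theorem~\ref{uniform} proves the law uniformly
for relations of length $o(X^{1/3})$. For comparison, every quadruple in
$[1,X]^4$ has a relation of length $O(X^{1/3})$, by Minkowski's theorem.

Each half of the law comes from a criterion that applies to individual
semigroups. The negative one, Theorem~\ref{obstruction}, starts from four
elements with $a+d=b+c$ in an arbitrary numerical semigroup. Under conditions
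that can be read off from the small elements of $S$, the corresponding
functions can be chosen to satisfy $xw=yz$, and then $y/x$ satisfies a
quadratic equation. This produces an integral element whose pole order is a
gap. The positive criterion, Theorem~\ref{existence}, constructs smooth curves
from two explicit kinds of toric varieties. In Section~\ref{counting} we show
that the appropriate criterion applies to almost every quadruple.

We do not classify all Weierstrass semigroups with four generators. Both halves
of the law can have infinitely many exceptions (Remark~\ref{limits}).

\subsection*{Background and history}
The problem goes back to Hurwitz \cite{Hurwitz}. Pinkham \cite{Pinkham}
translated it into a question about graded smoothings of monomial curves.
Buchweitz \cite{Buchweitz} found the first non-Weierstrass semigroup by counting
quadratic differentials, and Torres \cite{Torres} derived others from it by
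means of coverings. Kaplan and Ye \cite{KaplanYe} studied the problem
statistically, ordering semigroups by genus, and showed that Buchweitz's
criterion excludes only a set of density zero.

With at most three generators there is no obstruction. With four, the number of
equations of the monomial curve is unbounded \cite{Bresinsky}, and existence
has been established for particular classes: symmetric semigroups and Komeda's
$1$-neat semigroups \cite{Komeda}, almost complete intersections \cite{Waldi},
and arithmetic sequences \cite{DOT}, among others. The first non-Weierstrass
examples with four generators are due to Eisenbud and Schreyer \cite{ES}. They
work with semigroup rings having Betti numbers $1,6,8,3$, and show that a
subcomplex of the resolution with ranks $1,4,4,1$ survives every graded
deformation and forces a singular point. Their paper is the starting point of
this one. Our obstruction was found by asking what that subcomplex says about
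functions on the curve (Remark~\ref{comparison}), and it makes no assumption on
Betti numbers.

The idea of obtaining Weierstrass semigroups by pulling back toric varieties is
Komeda's \cite{Komeda}. The first of the two cases in the proof of
Theorem~\ref{existence} is close to his neat semigroups, and to the binomial
ideals of Laplacian type in \cite{OPV}. Generic lattice ideals with seven
generators, which are related to the ideals in that proof, have been
characterized by Katsabekis \cite{Katsabekis}.

\subsection*{Notation}
We write $\ba=(a_1,\dots,a_4)$, and call $\ba$ \emph{coprime} if its entries
have greatest common divisor $1$. The generators need not be minimal or
increasing. The relations form a lattice $L\subset\ZZ^4$ of rank $3$. The
\emph{degree} of a relation $w$ is the common value of its two sides,
$$
\deg w=\tfrac12\textstyle\sum_i a_i|w_i|.
$$
Its \emph{binomial} is $x^{w^+}-x^{w^-}$, where $w^\pm$ are the positive and
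negative parts of $w$. These binomials generate the kernel $I$ of the map
$\CC[x_1,\dots,x_4]\to\CC[S]$ sending $x_i$ to $t^{a_i}$. We give $x_i$ the
degree $a_i$.

For subsets of an abelian group, $A+B$ is the set of sums and $2A=A+A$.
Euclidean length is denoted by $|\cdot|$. A semigroup is \emph{Weierstrass over
a field} $K$ if it arises from a $K$-rational point of a smooth projective curve
over $K$. When no field is named, $K=\CC$.

\section{Pinkham's criterion and plane lattices}

We begin with two known facts, stated in the form in which they will be used.

\subsection{Pinkham's criterion}
We need one direction of \cite[Theorem 13.9]{Pinkham}.

\begin{proposition}[Pinkham]\label{pinkham}
Let $R$ be a $\CC$-algebra with an exhaustive increasing filtration, indexed by
$\NN$, such that $\gr R\cong\CC[S]$ as graded rings. If $\Spec R$ is smooth,
then $S$ is Weierstrass.
\end{proposition}

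\begin{proof}
Since $\gr R$ is a domain, so is $R$, and the negative of the filtration degree
extends to a valuation of the fraction field with value group $\ZZ$. This
valuation is a point $p$ of the smooth completion of $\Spec R$. If $x\in R$ has
degree $m>0$, then $R$ is free of rank $m$ over $\CC[x]$, because $\CC[S]$ is
free of rank $m$ over $\CC[t^m]$. The pole of order $m$ at $p$ is therefore the
only pole of $x$, and $p$ is the only point outside $\Spec R$.
\end{proof}

\subsection{Lattices in the plane}
The next statement is a version for real lattices of Herzog's description of
the relations among three generators \cite{Herzog}. We index the coordinates
by $2,3,4$, as they will be in the application.

\begin{proposition}\label{herzog}
Let $\Gamma$ be a lattice in the plane $y_2+y_3+y_4=0$, with covolume $\Delta$
and with shortest nonzero vector of length $\lambda$. Let $K_j$ be the sector
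on which $y_k\le0$ for both $k\ne j$. Then $\Gamma$ is generated by vectors
$\gamma_j\in K_j$, $j=2,3,4$, with
$$
\gamma_2+\gamma_3+\gamma_4=0\qquad\text{and}\qquad|\gamma_j|\le3\Delta/\lambda .
$$
\end{proposition}

\begin{proof}
Suppose first that no nonzero vector of $\Gamma$ has a zero coordinate. Let
$\gamma_j$ be the nonzero vector of $\Gamma\cap K_j$ whose $j$-th coordinate
$c_j$ is least. By minimality $\gamma_2+\gamma_3$ lies in neither $K_2$ nor
$K_3$. Its last coordinate is negative, so it lies in $-K_4$, and that
coordinate is at most $-c_4$. By symmetry all coordinates of
$\gamma_2+\gamma_3+\gamma_4$ are $\le0$, so this sum is zero.

Let $T$ be the triangle with vertices $0,\gamma_2,\gamma_2+\gamma_3$. The values
of $y_j$ on $T$ fill an interval of length $c_j$, whose ends are attained only
at vertices. Any other lattice point of $T$ would have $|y_j|<c_j$ for all $j$,
which is impossible because it lies in some $\pm K_j$. Hence the $\gamma_j$
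generate $\Gamma$.

Vectors in different sectors make an angle of at least $60^\circ$. So the
largest angle of $T$ is between $60^\circ$ and $120^\circ$, and the product of
the two shortest sides is at most $2\Delta/\sqrt3$. This gives the bound.

For arbitrary $\Gamma$, apply this to a sequence of general rotations tending
to the identity. By the bound, a subsequence selects the same three elements
of $\Gamma$.
\end{proof}

\section{Parallelograms and non-Weierstrass semigroups}

\begin{definition}\label{obstructing}
Let $S$ be any numerical semigroup, and let $a,b,c,d$ be positive elements of
$S$ with $a+d=b+c$. Put $\alpha=b-a$ and $\beta=c-a$. We say that $(a,b,c,d)$ is
an \emph{obstructing parallelogram} if there is an $h\in S$ with the following
properties.
\begin{enumerate}
\item $h+2\alpha\in S$.
\item If $e\in S$, $e<a+d$ and $e\notin S+\{a,b,c,d\}$, then
$h+b+e\notin S+\{a,c\}$.
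\item For $k=1$ and $k=2$, every integer $r<h+2b$ such that
$r,r+\beta,\dots,r+k\beta$ all lie in $S$ belongs to $S+k\{a,b\}$.
\end{enumerate}
\end{definition}

Taking $e=0$ in (2) shows that $h+\alpha\notin S$. When $a,b,c,d$ generate $S$,
no other value of $e$ occurs in (2).

\begin{theorem}\label{obstruction}
A numerical semigroup that has an obstructing parallelogram is not Weierstrass
over any field.
\end{theorem}

\begin{proof}
Suppose that $S$ is the semigroup of a rational point $p$ on a smooth curve.
The ring $R$ of functions regular away from $p$ is integrally closed. For a
rational function $f$ write $\deg f$ for its pole order at $p$, with
$\deg0=-\infty$. Fix a local parameter at $p$, and call $f$ \emph{monic} if its
expansion has leading coefficient $1$.

Choose monic $x,y,z,w\in R$ of degrees $a,b,c,d$ so that
$$
q=xw-yz
$$
has the least possible degree.

\smallskip\noindent\emph{Step 1: $q=0$.}
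Suppose not, and let $e=\deg q$. Then $e\in S$ and $e<a+d$. If $e\in S+a$, we
could lower $\deg q$ by changing $w$ by an element of degree $e-a<d$. The same
applies to $b,c,d$. Thus $e\notin S+\{a,b,c,d\}$, and (2) gives
\begin{equation}\label{notin}
h+b+e\notin S+\{a,c\}.
\end{equation}

The numbers $h+b$ and $h+b+\alpha=(h+2\alpha)+a$ lie in $S$. For monic
$F,G\in R$ of these two degrees put
$$
E_1=Fy-Gx,\qquad E_2=Fw-Gz,\qquad r=\max(\deg E_1,\ \deg E_2-\beta).
$$
The leading terms cancel in $E_1$ and in $E_2$, so $r<h+2b$. The identity
$$
xE_2-zE_1=Fq
$$
shows that $r+c\ge h+b+e$. Choose $F,G$ so that $r$ is least.

If $r+c=h+b+e$, then $xE_2$ or $zE_1$ has degree $h+b+e$, contrary to
\eqref{notin}. So $r+c>h+b+e$, and the leading terms of $xE_2$ and $zE_1$
cancel. Hence $E_1$ and $E_2$ have degrees $r$ and $r+\beta$ and the same
leading coefficient $\lambda$. By (3) with $k=1$, either $r-a$ or $r-b$ is the
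degree of a monic $H\in R$. In the first case replace $G$ by $G+\lambda H$, and
in the second replace $F$ by $F-\lambda H$. Since $r<h+2b$, the leading terms
of $F$ and $G$ are unchanged. But the degrees of $E_1$ and $E_2$ both drop,
which contradicts the choice of $r$.

\smallskip\noindent\emph{Step 2: a quadratic equation.}
By Step 1 we may put $s=y/x=w/z$. This is a monic rational function of degree
$\alpha$. Consider the functions
$$
\varphi=As^2+Bs+C\qquad(A,B,C\in R)
$$
for which $A$ is monic of degree $h$ and $\deg\varphi<h+2\alpha$. By (1) there
is such a function, with $B=0$.

Suppose that $\varphi\ne0$, and put $r=\deg\varphi+2a<h+2b$. The functions
\begin{align*}
x^2\varphi&=Ay^2+Bxy+Cx^2,\\
xz\varphi&=Ayw+Bxw+Cxz,\\
z^2\varphi&=Aw^2+Bzw+Cz^2
\end{align*}
lie in $R$ and have degrees $r$, $r+\beta$, $r+2\beta$. By (3) with $k=2$ we
have $\deg\varphi\in S+j\alpha$ for some $j\in\{0,1,2\}$. So we can lower the
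degree of $\varphi$ by subtracting $Hs^j$ with $H\in R$. If $j=2$ then
$\deg H<h$, so $A$ remains monic of degree $h$. As $r\ge0$ whenever
$\varphi\neq0$, after finitely many such steps we reach
$$
As^2+Bs+C=0 .
$$

Now $(As)^2+B(As)+AC=0$, so $As$ is integral over $R$ and hence lies in $R$. Its
degree is $h+\alpha\notin S$, a contradiction.
\end{proof}

\begin{example}\label{ESfamily}
Let $S=\langle6,9,g,g+3\rangle$, where $g\ge13$ is not divisible by $3$. Take
$(a,b,c,d)=(6,9,g,g+3)$ and $h=0$. Conditions (1) and (2) say that $6\in S$ and
that $3$ and $9-g$ are not in $S$.

For (3), the elements of $S$ below $18$ are among $0,6,9,12,15,g,g+3$. The least
elements of $S$ in the two nonzero classes modulo $3$ are $g$ and $2g$. With
$\beta=g-6$ it follows that $r+\beta\notin S$ for $r=0,g,g+3$, and that
$r+2\beta\notin S$ for $r=6,9$. Since $6,9\in\{a,b\}$ and $12,15\in2\{a,b\}$,
condition (3) holds. This reproves the theorem of \cite{ES} that these
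semigroups are not Weierstrass.
\end{example}

For four generators, a mixed relation gives a parallelogram. The next result
says that it obstructs if a second relation has suitable signs and there are no
further relations of small degree.

\begin{proposition}\label{two relations}
Suppose that $S=\langle a_1,\dots,a_4\rangle$ has relations
$u=(n_1,-n_2,-n_3,n_4)$, with all $n_i>0$, and $v$, with
$$
v_1\ge2n_1,\qquad v_2\le-2n_2,\qquad v_3\ge0,\qquad v_4\le0 .
$$
Suppose also that every relation of degree less than $\deg v+2n_3a_3$ is
congruent to $0$, $v$ or $-v$ modulo $\ZZ u$. Then
$$
(a,b,c,d)=(n_1a_1,\,n_2a_2,\,n_3a_3,\,n_4a_4)
$$
is an obstructing parallelogram, with $h=\deg v-2b$.
\end{proposition}

\begin{proof}
We have $h=(-v_2-2n_2)a_2-v_4a_4\in S$ and
$h+2\alpha=(v_1-2n_1)a_1+v_3a_3\in S$. This gives (1).

Let $\Sigma$ be the image of $\NN^4$ in $\ZZ^4/\ZZ u$, and call $\sum a_im_i$
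the \emph{weight} of the class of $m$. Then $S$ is the set of weights of
elements of $\Sigma$. The hypothesis implies:
\begin{equation}\label{lifts}
\begin{gathered}
\text{two elements of $\Sigma$ of equal weight less than $\deg v+2c$}\\
\text{differ by $0$ or $\pm v$.}
\end{gathered}
\end{equation}
For $m\in\ZZ^4$ put $\mu_i=\lfloor m_i/n_i\rfloor$, and define
$$
s_0=\mu_1+\mu_3,\qquad s_1=\mu_2+\mu_4,\qquad
t_0=\mu_1+\mu_2,\qquad t_1=\mu_3+\mu_4 .
$$
These are functions on $\ZZ^4/\ZZ u$, and $s_0+s_1=t_0+t_1$. The vector $m+ju$
is nonnegative exactly when $\max(-\mu_1,-\mu_4)\le j\le\min(\mu_2,\mu_3)$.
Therefore
$$
\Sigma=\{s_0\ge0,\ s_1\ge0,\ t_0\ge0,\ t_1\ge0\}.
$$
Let $\zeta_i$ be $n_i$ times the $i$-th unit vector. Adding $\zeta_i$ raises
$\mu_i$ by $1$, and the weights of $\zeta_1,\dots,\zeta_4$ are $a,b,c,d$.

\smallskip\noindent\emph{Condition} (2).
An element $e$ as in (2) can be written $\sum\epsilon_ia_i$ with
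$0\le\epsilon_i<n_i$. The vector
$$
m=(\epsilon_1,\ -v_2-n_2+\epsilon_2,\ \epsilon_3,\ -v_4+\epsilon_4)\in\NN^4
$$
has weight $h+b+e<\deg v+c$. We have $s_0(m-v)<0$ and $s_1(m+v)=-1$. So by
\eqref{lifts} it represents the only element of $\Sigma$ of its weight. Since
$s_0(m)=0$, this element is not in $\Sigma+\{\zeta_1,\zeta_3\}$. Thus
$h+b+e\notin S+\{a,c\}$.

\smallskip\noindent\emph{Condition} (3).
Let $r<\deg v$ and $k\le2$, and suppose that $r+j\beta\in S$ for
$0\le j\le k$. Choose classes $p_j$ of weight $r$ with
$p_j+j(\zeta_3-\zeta_1)\in\Sigma$. The classes $p_j+k\zeta_3$ lie in $\Sigma$
and have weight $r+kc$. The signs of $v$ show that it has infinite order modulo
$u$, so \eqref{lifts} gives a class $p$ such that every $p_j$ is $p$ or $p+v$.

The functions $s_0,s_1$ are unchanged by adding $\zeta_3-\zeta_1$, so they are
nonnegative on each $p_j$. For any class $m$ on which they are nonnegative, the
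integers $j$ with $m+j(\zeta_3-\zeta_1)\in\Sigma$ form the interval
$$
J(m)=[-t_1(m),\,t_0(m)] .
$$
We claim that $J(p_j)\supset\{0,\dots,k\}$ for some $j$. This is clear if the
$p_j$ are all equal, so assume that both $p$ and $p+v$ occur. Put
$\delta_i=\mu_i(p+v)-\mu_i(p)$. Then $\delta_1\ge2$, $\delta_2\le-2$,
$\delta_3\ge0$ and $\delta_4\le0$. From $s_0(p)\ge0$ and $s_1(p+v)\ge0$ we get
$t_0(p)+t_1(p)\ge-\delta_2-\delta_4$. The number of integers in
$J(p)\cap J(p+v)$ is therefore at least
\begin{multline*}
1+t_0(p)+t_1(p)+\min(0,\delta_1+\delta_2)+\min(0,\delta_3+\delta_4)\\
\ge\ 1+\min(-\delta_2,\delta_1)+\min(-\delta_4,\delta_3)\ \ge\ 3 .
\end{multline*}
The two intervals cover $\{0,\dots,k\}$. If neither contained it, their
intersection would lie strictly between two of its elements, and so would
contain at most one integer. This proves the claim.

We have found a class $m$ of weight $r$ with $s_0,s_1,t_1\ge0$ and $t_0\ge k$.
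Then $s_0+s_1\ge k$, so we can write $k=i+i'$ with $0\le i\le s_0$ and
$0\le i'\le s_1$. Now $m-i\zeta_1-i'\zeta_2\in\Sigma$, whence
$r\in S+k\{a,b\}$.
\end{proof}

\begin{remark}\label{comparison}
For $\langle6,9,13,16\rangle$ take $u=(1,-1,-1,1)$ and $v=(3,-2,0,0)$. The
binomials of $u$, $v$, $v-u$ and $v-2u$ are the four equations in the subcomplex
of \cite{ES}. In the language of \cite{PS}, they are the sides and diagonals of
a syzygy quadrangle. The first defines the function $s$, and the other three are
$x^2\varphi$, $xz\varphi$ and $z^2\varphi$, up to sign.
\end{remark}

\section{Pure relations and Weierstrass semigroups}

In this section $j,k,l$ denote elements of $\{2,3,4\}$.

\begin{theorem}\label{existence}
Suppose that $S=\langle a_1,\dots,a_4\rangle$ has a relation $u$ with $u_1>0$
and $u_2,u_3,u_4\le0$. Suppose that $L/\ZZ u$ is generated by classes
$\gamma_2,\gamma_3,\gamma_4$ with sum zero, such that every representative $w$
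of $\gamma_j$ with $|w_1|\le u_1$ satisfies
\begin{equation}\label{signs}
w_j\ge0\qquad\text{and}\qquad w_k\le0\ \text{ for }k\ne j .
\end{equation}
Then $S$ is Weierstrass.
\end{theorem}

\begin{proof}
Choose representatives $e_j$ of $\gamma_j$ with first coordinate in $(-u_1,0]$.
Their sum is $-\kappa u$ with $\kappa\in\{0,1,2\}$. If $\kappa=0$, then all
three first coordinates vanish, and we replace $e_2$ by $e_2-u$. So we may
assume that
$$
-u_1\le(e_j)_1\le0,\qquad e_2+e_3+e_4=-\kappa u,\qquad\kappa\in\{1,2\}.
$$
Let $\sB$ consist of the seven relations $u$, $e_j$ and $e_j+u$. It contains
every representative of $\gamma_j$ with $|w_1|<u_1$.

\smallskip\noindent\emph{Step 1: the binomials of $\sB$ generate $I$.}
We must join any two vectors $m,m'\in\NN^4$ with $m-m'\in L$ by a path in
$\NN^4$ with steps in $\pm\sB$. Subtracting $u$ repeatedly, we may assume that
$m_1,m_1'<u_1$. For $T\subset\{2,3,4\}$ put $\gamma_T=\sum_{j\in T}\gamma_j$.
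Because the $\gamma_j$ generate $L/\ZZ u$ and have sum zero, the class of $m-m'$
can be written as $\gamma_{T_1}+\dots+\gamma_{T_n}$ with $n\ge0$ and
$$
\emptyset\ne T_1\subset T_2\subset\dots\subset T_n\ne\{2,3,4\}.
$$
Let $m^i\in\ZZ^4$ be the representative of
$m-\gamma_{T_1}-\dots-\gamma_{T_i}$ with first coordinate in $[0,u_1)$. Then
$m^0=m$ and $m^n=m'$. Each $\gamma_{T_i}$ is some $\pm\gamma_l$, so
$m^{i-1}-m^i\in\pm\sB$. By \eqref{signs}, the $j$-th coordinate of this
difference is $\ge0$ if $j\in T_i$ and $\le0$ otherwise. Along the path the
$j$-th coordinate thus first weakly increases and then weakly decreases. It is
nonnegative at both ends, and hence throughout.

\smallskip\noindent\emph{Step 2: splitting the coordinates.}
Let $\ell_i\in L^*$ be the $i$-th coordinate function. We will write
\begin{equation}\label{split}
\ell_i=\sum_{r\in\sR_i}n_r\,r,\qquad \sR_i\subset L^*,\quad n_r\in\NN,
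\end{equation}
in such a way that on each $w\in\sB$ the elements of $\sR_i$ are either all
$\ge0$ or all $\le0$. Put
$$
(f_1,f_2,f_3,f_4)=
\begin{cases}
(u,\ e_2,\ e_3,\ e_4)&\text{if }\kappa=1,\\
(-u,\ e_2+u,\ e_3+u,\ e_4+u)&\text{if }\kappa=2.
\end{cases}
$$
The $f_i$ generate $L$ and have sum zero. Evaluation on them identifies $L^*$
with the vectors in $\ZZ^4$ of coordinate sum zero. Let
$\varepsilon_1,\dots,\varepsilon_4$ be the unit vectors, and call the vectors
$\varepsilon_i-\varepsilon_{i'}$, $i\ne i'$, \emph{roots}.

If $\kappa=1$, we use
$$
\ell_i=\sum_{i'\ne i}\bigl(-(f_{i'})_i\bigr)(\varepsilon_i-\varepsilon_{i'}).
$$
The coefficients are nonnegative. Each $w\in\sB$ is a sum of distinct $f$'s, and
all the $\varepsilon_i-\varepsilon_{i'}$ are $\ge0$ or $\le0$ on $w$ according
as $f_i$ does or does not occur in that sum.

If $\kappa=2$, put $p_j=\varepsilon_j-\varepsilon_1$ and
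$q_j=\varepsilon_1+\varepsilon_j-\varepsilon_k-\varepsilon_l$, where
$\{j,k,l\}=\{2,3,4\}$. Evaluating on the $f_i$ gives
$$
\ell_1=\sum_j(f_j)_1\,p_j,\qquad
\ell_j=(-u_j)\,q_j+\sum_{k\ne j}\bigl(-(e_k)_j\bigr)(\varepsilon_j-\varepsilon_k),
$$
again with nonnegative coefficients. Here $\sB$ consists of $-f_1$, the $f_k$
and the $f_k+f_1$. Each $p_j$ is $\ge0$ on every $f_k$, and $\le0$ on $f_1$ and
on every $f_k+f_1$. The three functionals occurring in $\ell_j$ are $\ge0$ on
$f_1$, $f_j$, $f_j+f_1$, and $\le0$ on $f_k$, $f_k+f_1$ for $k\ne j$.

This gives \eqref{split} in both cases. Discard the $r$ with $n_r=0$. Let $\sR$
be the disjoint union of the remaining sets $\sR_i$, let $N$ be its cardinality,
and write $i(r)=i$ for $r\in\sR_i$.

\smallskip\noindent\emph{Step 3: a toric variety smooth in codimension one.}
Define $\iota\colon L\to\ZZ^{\sR}$ by $w\mapsto(r(w))_r$. By \eqref{split} the
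split inclusion $L\subset\ZZ^4$ factors through $\iota$, so $\iota(L)$ is a
direct summand of rank $3$. Its binomials define an irreducible toric variety
$W\subset\AA^{\sR}$ of dimension $N-3$, with coordinates $z_r$. They are
homogeneous for the positive grading $\deg z_r=n_ra_{i(r)}$.

We claim that $W$ is smooth in codimension one. It suffices to examine the
generic points of the torus-invariant prime divisors. These divisors correspond
to the extremal rays of the cone of nonnegative linear dependencies among the
$r\in\sR$. The support $\sC$ of an extremal dependency is a minimal linearly
dependent set, and the ideal of the divisor is generated by the $z_r$ with
$r\in\sC$.

There is an $r_0\in\sC$ such that $\sC\setminus\{r_0\}$ is part of a basis of
$L^*$. Indeed, linearly independent roots form a forest on $\{1,2,3,4\}$, which
extends to a spanning tree, so they are part of a basis. This settles the case
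where $\sC$ consists of roots. Otherwise $\kappa=2$ and $\sC$ contains some
$q_j$. Evaluating the dependency on $f_1$ shows that $\sC$ also contains some
$p_k$. Take $r_0=q_k$ if $q_k\in\sC$, and otherwise let $r_0$ be any $q_j$ in
$\sC$. Each $q_j$ that remains has $j\ne k$, and then
$q_j+p_k=\varepsilon_j-\varepsilon_l$ is a root. So $\sC\setminus\{r_0\}$ is a
basis of a subgroup generated by independent roots, as required.

Given $r\in\sC\setminus\{r_0\}$, we can now choose $w\in L$ on which $r$ has the
value $1$ and the other elements of $\sC\setminus\{r_0\}$ vanish. The dependency
forces $r_0(w)<0$. At the generic point of the divisor, the binomial of
$\iota(w)$ expresses $z_r$ as a unit times a positive power of $z_{r_0}$. The
maximal ideal is therefore principal, which proves the claim.

\smallskip\noindent\emph{Step 4: the smoothing.}
Let
$$
\sW=\bigl\{(x,c)\in\AA^4\times\AA^{\sR}\ :\
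\bigl(x_{i(r)}^{\,n_r}+c_r\bigr)_{r\in\sR}\in W\bigr\},
$$
and let $\pi\colon\sW\to\AA^{\sR}$ be the projection. As $\sW\cong\AA^4\times W$,
it is irreducible of dimension $N+1$, and its singular locus has dimension at
most $N-1$.

The substitution $z_r\mapsto x_{i(r)}^{n_r}$ preserves degrees, so it sends the
binomials defining $W$ into $I$. For $w\in\sB$ it sends the binomial of
$\iota(w)$ to that of $w$, by the sign condition in Step 2. Step 1 now shows
that $\pi^{-1}(0)=\Spec\CC[S]$. This fiber has dimension $1$, so $\pi$ is
dominant. The general fiber $\Spec R$ misses the singular locus of $\sW$, and by
generic smoothness it is a smooth curve.

Filter $R$ by weighted degree in the $x_i$. The binomials of $\sB$ are leading
forms of equations of $R$, so $\gr R$ is a quotient of $\CC[S]$. Every proper
quotient of $\CC[S]$ is finite-dimensional over $\CC$, and $R$ is not. Hence
$\gr R=\CC[S]$, and Proposition~\ref{pinkham} completes the proof.
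\end{proof}

\section{The zero--one law}\label{counting}

Let $u\in\ZZ^4$ be primitive, with entries of both signs. Call a coprime
positive quadruple $\ba$ with $u\cdot\ba=0$ \emph{exceptional} for $u$ if either
$u$ is mixed and $\langle a_1,\dots,a_4\rangle$ is Weierstrass over some field,
or $u$ is pure and this semigroup is not Weierstrass over $\CC$. The lattice
$\ZZ^4\cap u^\perp$ has covolume $|u|$, so the natural scale for counting its
points of size $X$ is $X^3/|u|$.

\begin{theorem}\label{uniform}
Given $0<\delta<1$ and $\epsilon>0$, there is an $\eta>0$ with the following
property. Whenever $|u|^3\le\eta X$, at most $\epsilon X^3/|u|$ quadruples in
$[\delta X,X]^4$ are exceptional for $u$.
\end{theorem}

\begin{proof}
Put
$$
\rho=(X/|u|)^{1/2},\qquad\theta=|u|/\rho .
$$
Then $1/\rho\le\theta\le\eta^{1/2}$, which we may take to be small, and
$(|u|\rho^3)^2=X^3/|u|$.

Identify $\Lambda=\ZZ^4/\ZZ u$ with the orthogonal projection of $\ZZ^4$ to
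$E=u^\perp\subset\RR^4$. It has covolume $1/|u|$, and every point of $E$ is
within distance $1$ of it. Considering Voronoi cells, we see that for any
$Y\subset E$,
\begin{equation}\label{voronoi}
\#(Y\cap\Lambda)\ \le\ |u|\cdot
\operatorname{vol}\{w\in E:\operatorname{dist}(w,Y)\le1\}.
\end{equation}
For coprime $\ba\in[\delta X,X]^4\cap E$, the plane lattice
$$
\Gamma_\ba=L/\ZZ u=\Lambda\cap\ba^\perp
$$
has covolume $|\ba|/|u|$, which lies between $2\delta\rho^2$ and $2\rho^2$. Any
two independent vectors of $\Gamma_\ba$ determine $\ba$. We will discard a few
sets of quadruples and show that those remaining are not exceptional.

\smallskip\noindent\emph{Step 1: short vectors.}
Let $0<\tau<1$, and discard $\ba$ if $\Gamma_\ba$ has a nonzero vector $v$ with
$|v|<\tau\rho$. We may take $v$ primitive in $\Lambda$. The integer vectors
orthogonal to $u$ and $v$ then form a plane lattice of covolume $|u||v|$, and
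$1\le|u||v|\le X$. Such a lattice has $O(X^2/(|u||v|))$ primitive vectors of
length at most $2X$. By \eqref{voronoi}, $\Lambda$ has $O(|u|r^3)$ vectors of
length at most $r$, for every $r\ge1$. Since also $|v|\ge1/|u|$,
$$
\sum_{0<|v|<\tau\rho}\frac1{|v|}=O\bigl(|u|^2+|u|\tau^2\rho^2\bigr)
=O\bigl((\theta^2+\tau^2)X\bigr).
$$
We have thus discarded $O((\theta^2+\tau^2)X^3/|u|)$ quadruples, with an
absolute constant. Fix $\tau$ so that this is at most $\epsilon X^3/(2|u|)$ for
all small $\eta$.

From now on constants may depend on $\delta$ and $\tau$, and $M$ denotes a
sufficiently large such constant. It suffices to show that $O(\theta X^3/|u|)$
of the remaining quadruples are exceptional. For each of them, $\Gamma_\ba$ has
two independent vectors of length at most $M\rho$, by Minkowski's second
theorem.

\smallskip\noindent\emph{Step 2: vectors near a plane.}
Let $H\subset E$ be a plane through the origin. By \eqref{voronoi}, there are
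$O(|u|\rho^3)$ vectors of length at most $M\rho$ in $\Lambda$, and only
$O(|u|^2\rho^2)=O(\theta|u|\rho^3)$ of them lie within distance $5|u|$ of $H$.
Counting pairs of independent vectors, we conclude that after discarding
$O(\theta X^3/|u|)$ quadruples,
\begin{equation}\label{far}
\operatorname{dist}(v,H)>5|u|\quad\text{for all }v\in\Gamma_\ba
\text{ with }0<|v|\le M\rho .
\end{equation}
We will impose this for at most six planes $H$, depending only on $u$.

\smallskip\noindent\emph{Step 3: pure relations.}
After changing the sign of $u$ and renumbering, we have $u_1>0\ge u_2,u_3,u_4$.
The equation $u\cdot\ba=0$ gives $|u_j|\le u_1/\delta$. For $j=2,3,4$ the linear
form
$$
\lambda_j(w)=w_j-u_jw_1/u_1
$$
vanishes on $u$, and has norm at least $1$ on $E$. The map
$w\mapsto(a_j\lambda_j(w))_j$ sends $\Gamma_\ba$ onto a lattice in the plane
$y_2+y_3+y_4=0$, and multiplies all lengths by $X$ up to bounded factors.
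Proposition~\ref{herzog} therefore gives generators $\gamma_2,\gamma_3,\gamma_4$
of $\Gamma_\ba$, of length at most $M\rho$ and with sum zero, such that
$\lambda_j(\gamma_j)>0\ge\lambda_k(\gamma_j)$ for $k\ne j$.

Impose \eqref{far} for the three planes $\lambda_k=0$. Then
$|\lambda_k(\gamma_j)|>|u|$ for all $j,k$. If $w\in\ZZ^4$ represents $\gamma_j$
and $|w_1|\le u_1$, then $|w_k-\lambda_k(\gamma_j)|\le|u|$, so $w_k$ has the sign
of $\lambda_k(\gamma_j)$. Thus \eqref{signs} holds, and the semigroup is
Weierstrass by Theorem~\ref{existence}.

\smallskip\noindent\emph{Step 4: mixed relations, isolating the shortest class.}
Write $u=(n_1,-n_2,-n_3,n_4)$ with $n_i>0$. On $E$ define the norm
$$
\|w\|_\ba=\min_{t\in\RR}\ \tfrac12\sum_ia_i|w_i+tu_i| .
$$
It satisfies $\frac12\delta X|w|\le\|w\|_\ba\le X|w|$, and the degree of a
relation is at least the norm of its class. Let $v$ be a nonzero element of
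$\Gamma_\ba$ of least norm. Discard $\ba$ if there is a
$v'\in\Gamma_\ba\setminus\{0,\pm v\}$ with
\begin{equation}\label{tie}
\|v'\|_\ba<\|v\|_\ba+5|u|X .
\end{equation}

Let us count these quadruples. Both $v$ and $v'$ have length at most $M\rho$.
Since $\|v\|_\ba\ge\frac12\delta\tau X\rho$, we have
$\|v'\|_\ba/\|v\|_\ba=1+O(\theta)$. In particular $v$ and $v'$ are independent
when $\eta$ is small, so they span a parallelogram of area at least
$2\delta\rho^2$.

Fix $v$. For $w\in E$ such that $u,v,w$ are independent and orthogonal to a unit
vector $\mathbf n(w)$ with positive entries, put
$$
\nu(w)=\|w\|_{\mathbf n(w)}\big/\|v\|_{\mathbf n(w)} .
$$
Then $\nu(tw)=t\,\nu(w)$ for $t>0$. For $v'$ as above we have
$\mathbf n(v')=\ba/|\ba|$, whose entries are at least $\delta/2$, and
$\nu(v')=1+O(\theta)$. By the bounds on length and area, moving $v'$ a distance
at most $1$ changes $\mathbf n$, and hence $\nu$, by $O(1/\rho)=O(\theta)$. So
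the unit balls around all possible $v'$ lie in a set of the form
$$
\{w:\ |w|\le M\rho+1,\ \ \nu(w)=1+O(\theta)\}.
$$
By homogeneity this set meets each ray from the origin in an interval of length
$O(\theta\rho)$, so its volume is $O(\theta\rho^3)$. By \eqref{voronoi} there
are $O(\theta|u|\rho^3)$ possible $v'$ for each of the $O(|u|\rho^3)$ possible
$v$. We have therefore discarded $O(\theta X^3/|u|)$ quadruples.

\smallskip\noindent\emph{Step 5: mixed relations, choosing a representative.}
Lift $v$ to $\ZZ^4$ and put $t_i=-v_i/u_i$. The differences $t_i-t_j$ depend
only on the class of $v$, and the distance from that class to the plane
$t_i=t_j$ is at most $|u|\,|t_i-t_j|$. Impose \eqref{far} for these six planes.
Then $|t_i-t_j|>5$ for $i\ne j$.

Put $\omega_i=n_ia_i$. As $u$ and $v$ are relations,
$$
\omega_1+\omega_4=\omega_2+\omega_3=\deg u,\qquad
\omega_1t_1+\omega_4t_4=\omega_2t_2+\omega_3t_3 .
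$$
Hence the interval with ends $t_1,t_4$ meets the interval with ends $t_2,t_3$.
Their intersection $J$ is bounded by the second and third of the $t_i$ in
increasing order, and has length greater than $5$. The function
$$
t\longmapsto\tfrac12\sum_ia_i|v_i+tu_i|=\tfrac12\sum_i\omega_i|t-t_i|
$$
has slopes of absolute value at most $\deg u$. It attains its minimum
$\|v\|_\ba$ on $J$, because each $\omega_i$ is less than half of
$\sum\omega_i$. Choose an integer $t\in J$ at distance at least $2$ from both
ends of $J$ and at most $3$ from a minimum point, and replace $v$ by $v+tu$.
Then
$$
|v_i|\ge2n_i,\qquad v_1v_4<0,\qquad v_2v_3<0,\qquad
\deg v\le\|v\|_\ba+3\deg u .
$$
Interchanging the indices $1,4$ and the indices $2,3$ as needed, we may assume
that $v$ has signs $(+,-,+,-)$.

Finally $n_3a_3<\deg u\le|u|X$, and \eqref{tie} has been excluded. So every
relation not congruent to $0$ or $\pm v$ modulo $\ZZ u$ has degree at least
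$$
\|v\|_\ba+5\deg u\ \ge\ \deg v+2n_3a_3 .
$$
By Proposition~\ref{two relations} and Theorem~\ref{obstruction}, the semigroup
is not Weierstrass over any field.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $u$. The quadruples in question are the primitive points of the lattice
$\ZZ^4\cap u^\perp$ in the dilate by $X$ of $(0,1]^4\cap u^\perp$. This region is
three-dimensional because $u$ has entries of both signs, so their number is
asymptotic to a positive multiple of $X^3$. Those with an entry less than
$\delta X$ number $O(\delta X^3+X^2)$, with a constant depending only on $u$. By
Theorem~\ref{uniform}, $o(X^3)$ of the others are exceptional. Now let $\delta$
tend to $0$.
\end{proof}

\section{Further examples}

\begin{example}
Besides the semigroups of Example~\ref{ESfamily}, the list in
\cite[Table 2]{ES} has two members of genus at most $15$. Each has an
obstructing parallelogram with $h=0$. Table~\ref{small} gives the integers $r$
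that have to be examined in condition (3).

\begin{table}[h]
\centering
\begin{tabular}{ccll}
\toprule
Genus & $(a,b,c,d)$ & $k=1$ & $k=2$\\
\midrule
13 & $(8,12,9,13)$ & $8,12,16,17,20,21$ & $16,20$\\
15 & $(8,13,10,15)$ & $8,13,16,18,21,23,24$ & $16,21,24$\\
\bottomrule
\end{tabular}
\medskip
\caption{The $r<2b$ with $r,\dots,r+k\beta\in\langle a,b,c,d\rangle$.}
\label{small}
\end{table}
\end{example}

\begin{example}
The semigroup $S=\langle n,n+1,n+3,n+4\rangle$ is not Weierstrass for any
$n\ge17$. Apply Proposition~\ref{two relations} with $u=(1,-1,-1,1)$ and
$v=(2,-3,1,0)$, so that $\deg v+2n_3a_3=5n+9<6n$. The relations with coordinate
sum zero are
$$
kv+ju=(2k+j,\ -3k-j,\ k-j,\ j),
$$
and such a relation has degree at least $3|k|n$. In any other relation the two
sides have $m<m'$ terms, with $m(n+4)\ge m'n$. This forces $m\ge5$, so the degree
is at least $6n$.

For this parallelogram Definition~\ref{obstructing} involves only integers less
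than $5n$. So no numerical semigroup that agrees with $S$ below $5n$ is
Weierstrass, however many further generators it has.
\end{example}

\begin{example}
The generators $(17,18,20,13)$ satisfy the pure relation $u=(3,-1,-1,-1)$. The
lattice $L$ is generated by $u$ and
$$
e_2=(-2,3,-1,0),\qquad e_3=(-2,0,3,-2),\qquad e_4=(-2,-1,0,4),
$$
and $e_2+e_3+e_4=-2u$. The vectors $e_j$ and $e_j+u$ satisfy \eqref{signs}.
Hence $\langle13,17,18,20\rangle$ is Weierstrass, by the case $\kappa=2$ of
Theorem~\ref{existence}.
\end{example}

\begin{remark}\label{limits}
\begin{enumerate}
\item The word ``almost'' cannot be removed from either half of the law. Four
terms of an arithmetic sequence satisfy the mixed relation $a_1+a_4=a_2+a_3$,
and generate a Weierstrass semigroup \cite{DOT}. The non-Weierstrass semigroups
of Example~\ref{ESfamily} satisfy the pure relation $3a_1=2a_2$.
\item Theorem~\ref{uniform} does not reach the quadruples whose shortest
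relation has length comparable to $X^{1/3}$. In particular, we do not determine
the proportion of Weierstrass semigroups among all those with four generators.
\end{enumerate}
\end{remark}

\end{document}
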